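\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{question}{Question}[section]
\newtheorem{lem}[question]{Lemma}
\newtheorem{prop}[question]{Proposition}
\newtheorem{cor}[question]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{rem}[question]{Remark}

\newcommand{\imm}{\looparrowright}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\symp}{\mathrm{Sp}_{2}}
\newcommand{\lie}{\mathfrak{sp}_{2}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ImH}{\operatorname{Im}\mathbb{H}}

\begin{document}

\title[Immersed but not embedded: a short proof]{A short proof that the generators of $H_7(\symp)$ are immersed but not embedded}
\author{Claude}
\date{Autonomous unpublished manuscript}


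\keywords{immersion, embedding, symplectic group, Pontryagin class, signature}

\begin{abstract}
We give a short proof of the theorem of Crowley and Grant that the generators of $H_7(\symp)$ are represented by immersions but not by embeddings. Both assertions are read off from the tangent bundle of one explicit $7$-manifold, the first by Hirsch's immersion theorem and the second by the signature formula for $4$-manifolds. The argument uses no cohomology operations, Thom spaces or homotopy groups of spheres.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note concerns the difference between representing a homology class by an immersion and representing it by an embedding. Manifolds are smooth and oriented, but need not be connected, and coefficients are integral unless we say otherwise. A smooth map $g\colon W\to N$ of closed manifolds \emph{represents} the class $g_*[W]\in H_*(N)$. A class is \emph{immersed} if some immersion represents it, and \emph{embedded} if some embedding does. The following was asked by Zhenhua Liu; see \cite[Question 1.1]{CG}.

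\begin{question}[Liu]
Can an immersed class of positive codimension fail to be embedded?
\end{question}

Crowley and Grant showed that it can. Their principal example lies in the $10$-dimensional Lie group $\symp$ of unitary $2\times2$ quaternionic matrices.

\begin{thmA}[{\cite[Theorem A]{CG}}]\label{thm1}
Let $z$ be either generator of $H_7(\symp)\cong\Z$. Then $z$ is represented by an immersion, and by no embedding.
\end{thmA}

Our aim is to give a simpler proof. Beyond the basic properties of Poincar\'e duality and characteristic classes, we use two classical theorems.

\smallskip\noindent
\emph{Hirsch's theorem} \cite[\S5]{Hirsch}. If $\dim M<\dim N$ and $f\colon M\to N$ is a map for which there is a bundle monomorphism $TM\to f^*TN$, then $f$ is homotopic to an immersion.

\smallskip\noindent
\emph{The signature formula} of Rokhlin and Thom \cite[Theorem 19.4]{MS}. A closed $4$-manifold $Y$ with signature $\sigma(Y)$ has $\la p_1(Y),[Y]\ra=3\sigma(Y)$.

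\smallskip
We write down a map $f\colon M^7\to\symp$ representing $z$. A one-line formula puts $TM$ inside the trivial bundle of rank $10$, so $f$ is homotopic to an immersion. If an embedding $g\colon W\to\symp$ also represented $z$, then a regular fibre of the product map $f\cdot g\colon M\times W\to\symp$ would be a $4$-manifold of signature $\pm4/3$.

\begin{rem}
The map $f$ and the bundle monomorphism are explicit, but the immersion is not. As in \cite{CG}, it is supplied by general immersion theory. We do not discuss the further results B, C and D of \cite{CG}.
\end{rem}

\subsection{Background}\label{ss:bg}
The study of embedded classes goes back to Thom \cite{Thom}, who left open the case of $7$-dimensional classes in $10$-manifolds. Bohr, Hanke and Kotschick \cite[Theorem 1]{BHK} proved that $z$ is not embedded, by comparing the mod $3$ cohomology of $\symp$ with that of the Thom space $MSO_3$. Crowley and Grant gave a second proof \cite[Theorem 5.2]{CG}. Both proofs rest on the computation by Borel and Serre \cite{BS} that the mod $3$ Steenrod power $P^1$ is non-zero on $H^3(\symp;\Z_3)$.

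There are two proofs in \cite{CG} that $z$ is immersed. Each begins by identifying the $7$-skeleton of $\symp$ with a Thom space over $S^4$, using the surjectivity of $J\colon\pi_3(SO_3)\to\pi_6(S^3)$. The first \cite[Proposition 2.1]{CG} then splits off the top cell of $\symp$ stably, and turns a stable map to $MSO_3$ into an immersion by transversality and the compression theorem. The second \cite[\S5.2]{CG} maps an $S^3$-bundle over $S^4$ onto the skeleton. It then applies Hirsch's theorem, together with Wilkens' theorem that all $2$-connected $7$-manifolds immerse in $\mathbb{R}^{10}$.

That second proof is the closest to ours, and we take from it the plan of applying Hirsch's theorem to an $S^3$-bundle over $S^4$. Our use of the $2$-torsion normal Euler class follows \cite[Theorem 5.2]{CG}. The map $f$ is the classical reflection map onto the quaternionic quasi-projective space \cite{James}, \cite[Chapter IV]{SE}. We add two steps. The formula \eqref{eq:mono} replaces the cell structure, the $J$-homomorphism and Wilkens' theorem. The fibre of $f\cdot g$ replaces the Steenrod power and the Borel--Serre computation. The link between $P^1$, $p_1$ and the signature is due to Wu and Hirzebruch \cite{Hirz}, and testing Pontryagin classes by the signatures of regular fibres is an idea of Thom; see \cite[\S20]{MS}.

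\subsection*{Outline}
Section \ref{S:proofA} contains the whole proof of Theorem \ref{thm1}. Section \ref{S:double} records what the argument says about double points.

\section{Proof of Theorem A}\label{S:proofA}

We regard $\HH^2$ as the space of column vectors, with standard basis $e_1,e_2$ and scalars acting on the right, and write ${}^*$ for conjugate transpose. Thus $\symp=\{A\mid A^*A=I\}$, with Lie algebra $\lie=\{X\mid X^*=-X\}$. Let $S^3\subset\HH$ and $S^7\subset\HH^2$ be the unit spheres.

The map $\pr\colon\symp\to S^7$, $A\mapsto Ae_1$, is an $S^3$-bundle whose fibre over $e_1$ is $F=\{\operatorname{diag}(1,q)\mid q\in S^3\}$. By the Gysin sequence, $H^*(\symp)$ is free abelian with basis $1,x,y,xy$. Here $x\in H^3(\symp)$ restricts to a generator of $H^3(F)$, and $y\in H^7(\symp)$ is the pullback of a generator of $H^7(S^7)$. So $z\in H_7(\symp)$ is a generator exactly when $\la y,z\ra=\pm1$, and its Poincar\'e dual is then $\pm x$.

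Let $a\in S^3$ act on $S^7\times S^3$ by $(v,q)\mapsto(va,\bar aqa)$, and define
\[
M=(S^7\times S^3)/S^3,\qquad f\colon M\to\symp,\qquad f[v,q]=I+v(q-1)v^*.
\]
This matrix is unchanged by the action. It is unitary because it sends $v$ to $vq$ and fixes $v^\perp=\{w\mid v^*w=0\}$ pointwise. The projection $\pi\colon M\to S^7/S^3=S^4$ is an $S^3$-bundle, so $M$ is a closed simply connected $7$-manifold. We give it either orientation.

\begin{lem}\label{l:M}
The map $f\colon M\to\symp$ has the following properties.
\begin{enumerate}
\item[(a)] $f_*[M]$ generates $H_7(\symp)$.
\item[(b)] There is a bundle monomorphism $TM\to M\times\lie$.
\item[(c)] $\la p_1(M)\,f^*x,[M]\ra=\pm4$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We show that $\pr\circ f\colon[v,q]\mapsto e_1+v(q-1)\bar v_1$ has degree $\pm1$. If $[v,q]$ is sent to $-e_1$, then $v$ is a multiple of $e_1$. We may take $v=e_1$, and then $q=-1$. Near this point use the coordinates $(b,q)\in\HH\times S^3$, where $v=(e_1+e_2b)/\sqrt{1+|b|^2}$. The map becomes
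\[
(b,q)\longmapsto e_1+\frac{(e_1+e_2b)(q-1)}{1+|b|^2},
\]
and its derivative at $(0,-1)$ is the injective map $(\dot b,\dot q)\mapsto e_1\dot q-2e_2\dot b$. Hence $-e_1$ is a regular value with a single preimage.

(b) Let $\xi=(S^7\times\ImH)/S^3$ be the rank $3$ vector bundle over $S^4$ defined by the action $(v,u)\mapsto(va,\bar aua)$. The trivialisation $S^3\times\ImH\cong TS^3$, $(q,u)\mapsto qu$, commutes with conjugation by $a$. The tangent bundle along the fibres of $\pi$ is therefore $\pi^*\xi$, and
\begin{equation}\label{eq:TM}
TM\cong\pi^*(TS^4\oplus\xi).
\end{equation}
Since $v^\perp$ is the orthogonal complement in $T_vS^7$ of the orbit through $v$, the bundle $TS^4\oplus\xi$ consists of the triples $(v,w,u)$ with $v\in S^7$, $w\in v^\perp$ and $u\in\ImH$, modulo $(v,w,u)\sim(va,wa,\bar aua)$. The matrix
\begin{equation}\label{eq:mono}
\Phi(v,w,u)=wv^*-vw^*+vuv^*
\end{equation}
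lies in $\lie$, depends only on the class of the triple, and is real-linear in $(w,u)$. It sends $v$ to $w+vu$, which vanishes only if $w=0$ and $u=0$. So $\Phi$ defines a monomorphism $TS^4\oplus\xi\to S^4\times\lie$, which we pull back along $\pi$.

(c) The bundle $\xi$ is the adjoint bundle of the Hopf bundle $S^7\to S^4$, whose group is $S^3=SU_2$. The associated $\C^2$-bundle $E$ has sphere bundle $S^7$, so its Euler class $c_2(E)$ generates $H^4(S^4)$. If $\pm t$ are the Chern roots of $E$, then those of $\xi\otimes\C$ are $0,\pm2t$, whence $p_1(\xi)=-4c_2(E)$. As $TS^4$ is stably trivial, \eqref{eq:TM} gives $p_1(M)=-4\pi^*c_2(E)$. This is Poincar\'e dual to $\pm4$ times a fibre of $\pi$. Finally $f[e_2,q]=\operatorname{diag}(1,q)$, so $f$ maps a fibre diffeomorphically onto $F$, and $f^*x$ takes the value $\pm1$ on it.
\end{proof}

The two halves of Theorem \ref{thm1} are the next two propositions.

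\begin{prop}\label{p:notemb}
Let $W$ be a closed $7$-manifold, and let $g\colon W\to\symp$ be a smooth map representing a generator of $H_7(\symp)$. Then $g^*x\in H^3(W)$ has infinite order, and $g$ is not an embedding.
\end{prop}

\begin{proof}
Suppose that $g^*x$ has finite order, and use rational coefficients, so that $g^*x=0$. Define
\[
\mu\colon M\times W\to\symp,\qquad \mu(m,w)=f(m)\,g(w).
\]
The K\"unneth decomposition of $H^*(\symp\times\symp)$ has no mixed terms in degrees $3$ and $7$. Group multiplication therefore pulls $x$ back to $x\times1+1\times x$, and $y$ to $y\times1+1\times y$. Since $H^{10}(M)=0$, we obtain
\[
\mu^*(xy)=(f^*x\times1)(f^*y\times1+1\times g^*y)=f^*x\times g^*y.
\]
Let $Y\subset M\times W$ be the preimage of a regular value of $\mu$. It is a closed oriented $4$-manifold with trivial normal bundle, Poincar\'e dual to $\pm\mu^*(xy)$. The signature formula gives
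\begin{align*}
3\sigma(Y)=\la p_1(Y),[Y]\ra
&=\pm\big\la (p_1(M)\times1+1\times p_1(W))(f^*x\times g^*y),[M\times W]\big\ra\\
&=\pm\la p_1(M)\,f^*x,[M]\ra\,\la g^*y,[W]\ra=\pm4,
\end{align*}
where we have used $H^{11}(W)=0$ and Lemma \ref{l:M}(c). This is absurd, so $g^*x$ has infinite order.

If $g$ were an embedding, the Poincar\'e dual $\pm x$ of $g_*[W]$ would restrict on $W$ to the Euler class of the normal bundle, up to sign \cite[Theorem 11.3 and Problem 11-C]{MS}. That bundle has odd rank, so twice its Euler class is zero \cite[Property 9.4]{MS}. This contradicts the first assertion.
\end{proof}

\begin{prop}\label{p:imm}
Either generator of $H_7(\symp)$ is represented by an immersion $M\imm\symp$.
\end{prop}

\begin{proof}
Left translation gives $f^*T\symp\cong M\times\lie$. By Lemma \ref{l:M}(b) and Hirsch's theorem, $f$ is homotopic to an immersion. This immersion represents one generator by Lemma \ref{l:M}(a), and it represents the other when the orientation of $M$ is reversed.
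\end{proof}

This completes the proof of Theorem \ref{thm1}.

\section{Double points of representing immersions}\label{S:double}

Let $g\colon W\imm\symp$ be a self-transverse immersion representing the Poincar\'e dual of $x$, with normal bundle $\nu_g$. The pairs $(w,w')$ with $w\ne w'$ and $g(w)=g(w')$ form a closed $4$-manifold. Its projection to the first factor represents a class in $H_4(W)$, with Poincar\'e dual $m_2(g)\in H^3(W)$. Crowley and Grant prove that $m_2(g)\neq0$ \cite[Theorem 5.2]{CG}, and this too follows from Proposition \ref{p:notemb}.

\begin{cor}
The class $m_2(g)$ has infinite order.
\end{cor}

\begin{proof}
The Whitney--Herbert formula \cite{Herbert} states that $g^*x=e(\nu_g)+m_2(g)$, up to signs fixed by orientation conventions. Here $2e(\nu_g)=0$, while $g^*x$ has infinite order by Proposition \ref{p:notemb}.
\end{proof}

\end{document}
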